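# The tail of the exponential functional of a Lévy process: necessity of convolution equivalence, and asymptotics without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivero proved that the tail of the exponential functional $I$ of a Lévy process is asymptotically proportional to $\Pi(\log t,\infty)$ when the Lévy measure $\Pi$ is convolution equivalent and the Laplace exponent is negative at the critical point. We prove that these conditions are also necessary, with no a priori regularity assumption. The key step also proves a conjecture of Foss and Korshunov on convolution tails, for every non-arithmetic law. We then show that $I$ has a regularly varying tail whenever $\Pi$ has an exponential tail, with no convolution condition. Finally, we characterise when Rivero's conjecture on the supremum holds, show that it can fail, and obtain the asymptotics of the density of $I$ whenever it holds.

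## 1. Introduction

Let $\xi$ be a real Lévy process with Lévy measure $\Pi$, killed (sent to $-\infty$) at rate $q\ge0$. If $q=0$, assume $\xi_t\to-\infty$. Assume throughout that $\xi$ is not almost surely non-increasing. Put
$$I=\int_0^\infty e^{\xi_s}ds,\qquad M=\sup_{s\ge0}\xi_s,\qquad \psi(s)=\log \mathbb E[e^{s\xi_1};\,\xi_1>-\infty],$$
$$\alpha=\sup\big(\{0\}\cup\{s>0:\psi(s)<0\}\big)\in[0,\infty).$$

For a measure $\sigma$ on $\mathbb R$ write
$$\bar\sigma(x)=\sigma(x,\infty),\qquad \hat\sigma(s)=\int e^{sx}\sigma(dx),\qquad \sigma*f(x)=\int f(x-u)\,\sigma(du).$$
Call $\sigma$ *arithmetic* if it is concentrated on $d\mathbb Z$ for some $d>0$. A positive function $f$ is in $\mathcal L_\gamma$ if $f(x+t)/f(x)\to e^{-\gamma t}$ as $x\to\infty$, for every $t$. A finite measure $\sigma$ is in the convolution equivalent class $\mathcal S_\gamma$ if
$$\bar\sigma\in\mathcal L_\gamma,\qquad \hat\sigma(\gamma)<\infty,\qquad \overline{\sigma*\sigma}\sim2\hat\sigma(\gamma)\bar\sigma .$$
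We write $\Pi\in\mathcal S_\gamma$ if $\Pi|_{(1,\infty)}\in\mathcal S_\gamma$.

### Previous results

Rivero [R12, Theorem 1] proved that if $\alpha>0$, $\Pi\in\mathcal S_\alpha$ and $\psi(\alpha)<0$, then
$$\mathbb P(I>t)\sim\frac{\mathbb E I^\alpha}{-\psi(\alpha)}\,\bar\Pi(\log t).\tag{1}$$
He assumed $q=0$, and a finite mean when $\alpha\le1$. He also conjectured that
$$\mathbb P(\log I>x)\sim c\,\mathbb P(M>x)\quad\text{for some }c\in(0,\infty).\tag{2}$$

The strongest later results I know of are the following; see also the survey [MS].

* Arista and Rivero [AR, Theorem 2.9] removed the mean condition from (1) and allowed killing.
* They also proved [AR, Theorem 2.7] that $\mathbb P(I>t)$ is regularly varying with a given index if and only if $\mathbb P(e^M>t)$ is, and that (2) then holds.
* Besides the hypotheses of (1), known sufficient conditions for regular variation are Cramér's condition with finite tilted mean [R05], strong renewal conditions when that mean is infinite ([Ke], [AR]), and subexponentiality conditions ([MZ], [AR]).
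* Patie and Savov [PS, Theorem 2.11] obtained asymptotics of the density of $I$ and its derivatives under Cramér's condition and further hypotheses.

### New results

**Theorem A.** *Assume $\bar\Pi(x)>0$ for all $x>0$. Then $\mathbb P(I>t)/\bar\Pi(\log t)$ has a finite limit as $t\to\infty$ if and only if $\Pi\in\mathcal S_\alpha$ and $\psi(\alpha)<0$. In that case (1) holds.*

The new part is "only if". It does not assume $\bar\Pi\in\mathcal L_\alpha$, as the classical converse for infinitely divisible laws does [Pa].

**Theorem B.** *Relation (2) holds if and only if $\mathbb P(I>t)$ is regularly varying. In that case the index is $-\alpha$, and the following hold.*

1. *If $\alpha>0$ or $q>0$, then*
$$\mathbb P(I>t)\sim C_\xi\int_0^\infty\mathbb P(\xi_s>\log t)\,ds,\qquad C_\xi=\begin{cases}\alpha\,\mathbb E I^{\alpha-1},&\alpha>0,\\ q,&\alpha=0.\end{cases}\tag{3}$$
*If $\alpha=0$, then (2) holds with $c=1$.*

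2. *The variable $I$ has a density $p$ that is continuous for large $t$, and $tp(t)/\mathbb P(I>t)\to\alpha$.*

3. *Unless $\xi$ is a (possibly killed) compound Poisson process with strictly negative drift, $p$ is smooth and, for every $n\ge0$,*
$$\frac{t^{n+1}p^{(n)}(t)}{\mathbb P(I>t)}\longrightarrow(-1)^n\alpha(\alpha+1)\cdots(\alpha+n).$$

*For every $\alpha>0$, relation (2) fails for some unkilled process with a Gaussian component and an absolutely continuous Lévy measure.*

The "if" part of the first sentence, with the value of $c$, is in [AR], and (3) is a short consequence. The converse, the counterexample and the density asymptotics in this generality are new. In particular, for $\alpha>0$ one may differentiate (1):
$$p(t)\sim\frac{\alpha\,\mathbb E I^\alpha}{-\psi(\alpha)}\,\frac{\bar\Pi(\log t)}{t}.$$

**Theorem C.** *If $\bar\Pi\in\mathcal L_\gamma$ for some $\gamma\ge0$, then $\mathbb P(I>t)$ is regularly varying. Hence (2) and assertions 1–3 of Theorem B hold.*

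Theorem C needs no convolution condition, no condition on the sign of $\psi(\gamma)$, and no moment condition.

Theorem A rests on a result about convolution tails, Theorem 3.1, which also gives the following.

**Corollary D.** *Let $F$ be a non-arithmetic probability law on $\mathbb R$ with $\bar F>0$. If $\overline{F*F}\sim c\bar F$ for some $c\in(0,\infty)$, then $F\in\mathcal S_\gamma$, where $\gamma=\sup\{s:\hat F(s)<\infty\}<\infty$.*

For laws on $[0,\infty)$ this is Conjecture 1 of Foss and Korshunov [FK]. They identified $c$, proved the case $\gamma=0$, and proved the general case under the extra assumption $\liminf_x\bar F(x-y)/\bar F(x)\ge e^{\gamma y}$ for all $y>0$. Arithmetic laws must be excluded, as $F\{n\}\propto n^{-2}e^{-n}$ shows.

### Sources of the methods

Helly limits of shifted tails are used as in Watanabe [W]. Lemma 2.2 is in the spirit of the Drasin–Shea theorem [BGT, Chapter 5]. Step 4 of Section 3 adapts the subadditive weights of Rudin [Ru] and of [FK]. The main new argument is Step 2 of Section 3, which borrows the device of doubling variables from comparison proofs for partial differential equations.

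Below, $c$ and $C$ denote positive constants that may change, and $f\asymp g$ means $cg\le f\le Cg$ on $\mathbb R$. We often use that an inequality between tails is preserved by convolution with a positive measure.

## 2. Tame tails and their profiles

Call a bounded, positive, non-increasing function $f$ on $\mathbb R$ *$\alpha$-tame*, where $0\le\alpha<\infty$, if:

* **(T1)** $x^{-1}\log f(x)\to-\alpha$ as $x\to\infty$;
* **(T2)** for every $s>\alpha$ there is $C_s$ such that $f(x-t)\le C_se^{st}f(x)$ for all $x\in\mathbb R$ and $t\ge0$.

This property is preserved by $\asymp$. In Sections 2 and 3, $\alpha$ denotes only this exponent.

**Lemma 2.1.** *Let $f$ be bounded, positive and non-increasing, with $f(x+t)\ge cf(x)f(t)$ for $x,t\ge0$. Then $f$ is $\alpha$-tame for some $\alpha$.*

*Proof.* The function $-\log(cf)$ is subadditive, locally bounded and bounded below on $[0,\infty)$. Fekete's lemma gives (T1). Hence $f(t)\ge c_se^{-st}$ for $t\ge0$ and $s>\alpha$, which gives (T2) when $x\ge t$. When $x<t$, use $f(x)\ge f(t)$ and the boundedness of $f$. ∎

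A *profile* of an $\alpha$-tame $f$ is a pointwise limit on $\mathbb R$,
$$h(t)=\lim_n f(x_n+t)/f(x_n),\qquad x_n\to\infty.$$
By (T2) and Helly's theorem, every sequence tending to $\infty$ has a subsequence that defines a profile. So $f\in\mathcal L_\alpha$ if and only if its only profile is $e^{-\alpha t}$. Every profile is non-increasing, has $h(0)=1$, and satisfies
$$h(-t)\le C_se^{st},\qquad C_s^{-1}e^{-st}\le h(t)\le1\qquad(t\ge0,\ s>\alpha).\tag{4}$$

Call a finite non-zero measure $\sigma$ *light* if $\hat\sigma(s)<\infty$ for some $s>\alpha$. For light $\sigma$, (T2) and dominated convergence give
$$\sigma*f\asymp f,\qquad \sigma*f(x_n+t)/f(x_n)\to\sigma*h(t).\tag{5}$$
Also, for any non-zero measure $\sigma$ and any non-increasing $N\ge0$,
$$\sigma*N\le Cf\quad\Longrightarrow\quad N\le C'f.\tag{6}$$
This follows from (T2) and the inequality $\sigma[-w,\infty)\,N(x)\le\sigma*N(x-w)$.

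**Deny's theorem** [De]. *Let $\sigma$ be a finite non-arithmetic measure, and let $h\ge0$ be locally integrable with $\sigma*h=h$. Then $h$ is almost everywhere a non-negative linear combination of the functions $e^{-st}$ with $s\in\mathbb R$ and $\hat\sigma(s)=1$. If instead the support of $\sigma$ generates $d\mathbb Z$, the same holds for the restriction of $h$ to $d\mathbb Z$.*

By strict convexity there are at most two such $s$. For monotone $h$, "almost everywhere" becomes "everywhere".

**Lemma 2.2.** *Let $f$ be $\alpha$-tame and let $E\subset\mathbb R$ have at most two elements. If every profile of $f$ is a convex combination of the functions $e^{-st}$, $s\in E$, then $f\in\mathcal L_\alpha$.*

*Proof.* By (4) we may assume $E\subset[0,\alpha]$. Let $r(x)=f(x+1)/f(x)$. By (T1), the geometric means of $r(x),r(x+1),\dots$ tend to $e^{-\alpha}$. Every limit point of $r$ equals $h(1)$ for some profile $h$, so $\alpha\in E$. It remains to treat $E=\{\alpha,s\}$ with $s<\alpha$.

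Put $A=e^{-\alpha}<B=e^{-s}$. Every profile satisfies $h(2)=(A+B)h(1)-AB$. Hence
$$r(x+1)=\Phi(r(x))+o(1),\qquad \Phi(r)=A+B-AB/r .$$
The map $\Phi$ is increasing, and $\Phi(r)>r$ on $(A,B)$.

Suppose $\limsup r>A$. Choose $r_0\in(A,B)$ such that $r(x)\ge r_0$ for arbitrarily large $x$. For a large enough such $x$, induction gives $r(x+j)\ge r_0$ for all integers $j\ge0$. This contradicts (T1). So every profile has $h(1)=A$, and therefore equals $e^{-\alpha t}$. ∎

## 3. A rigidity theorem for convolution tails

**Theorem 3.1.** *Let $\mu,\nu,V$ be finite non-zero measures on $\mathbb R$. Suppose that $G=\bar\mu$ is $\alpha$-tame, that $V$ is light, and that*
$$\bar\nu\sim G,\qquad \overline{V*\nu*\mu}\sim G .$$
*If $\kappa=V*(\mu+\nu)$ is non-arithmetic, then $\mu,\nu\in\mathcal S_\alpha$ and $\hat\kappa(\alpha)=1$.*

### Step 1. Truncation

We have $\bar\nu\asymp G$. So (6) gives
$$\overline{\mu*\mu}\asymp\overline{\nu*\mu}\le CG.\tag{7}$$

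For a measure $\sigma$ and an integer $K\ge1$, let $\sigma_K$ and $\sigma^K$ be its restrictions to $[-K,K]$ and $(K,\infty)$. Put
$$\kappa_K=V_K*(\mu_K+\nu_K),\qquad B_K=\overline{V_K*\mu^K*\mu^K}.$$
(The symbol $\kappa_K$ always has this meaning; it is not a restriction of $\kappa$.) The measures $\kappa_K$ are supported in $[-2K,2K]$ and increase to $\kappa$.

We claim there are $\delta_K\to0$ and $X_K>3K$ such that
$$|G(x)-\kappa_K*G(x)-B_K(x)|\le\delta_KG(x)\qquad(x\ge X_K).\tag{8}$$

Start from $\overline{V*\nu*\mu}(x)\sim G(x)$, and fix $s>\alpha$ with $\hat V(s)<\infty$. By (7) and (T2), replacing $V$ by $V_K$ makes an error of at most
$$CG(x)\int_{|w|>K}(1+e^{sw})V(dw).$$
By (5), deleting the parts of $\mu$ and $\nu$ on $(-\infty,-K)$ makes an error of at most $C(\mu+\nu)(-\infty,-K)\,G(x)$. For $x>3K$, what remains is the tail of
$$V_K*(\nu_K*\mu^K+\mu_K*\nu^K+\nu^K*\mu^K).$$
Replacing $\nu^K$ by $\mu^K$ makes a relative error of at most $\sup_{v\ge K}|\bar\nu(v)/G(v)-1|$, and yields $\kappa_K*G(x)+B_K(x)$. This proves (8).

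In particular, $\kappa*h\le h$ for every profile $h$ of $G$.

### Step 2. An upper bound on shifts

We prove that for every $\theta\in(0,\alpha)$,
$$G(v+t)\le C_\theta e^{-\theta t}G(v)\qquad(v,t\ge0).\tag{9}$$

The idea is to take a nearly worst violation of (9). By (8), both summands in the quadratic term $B_K$ must inherit it. Shifting both summands then produces a violation that is too large.

We have $\hat\kappa(\theta)<\infty$. Increasing $\theta$ slightly if necessary, we may assume $d:=1-\hat\kappa(\theta)\ne0$. Suppose that (9) fails.

**(a) Choice of an extremal pair.** Let $g(x)=\log G(x)+\theta x$. By (T1), uniformly in $0\le y\le x$,
$$g(x)-g(y)=-(\alpha-\theta)(x-y)+o(x).\tag{10}$$
So $g(x)-g(y)-x/n$ has a finite supremum over $0\le y\le x$. Since (9) fails, this supremum tends to $\infty$ with $n$. Choose $(x,y)=(x_n,y_n)$ attaining it to within $1/n$, and put
$$D=g(x)-g(y),\qquad \ell=x-y.$$
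All limits in the rest of Step 2 are as $n\to\infty$, and constants do not depend on $n$.

We have $D\to\infty$. Monotonicity of $G$ gives $D\le\theta\ell$, so $\ell\to\infty$. By (10), $\ell=o(x)$. The choice of $(x,y)$ gives
$$G(v+t)\le\exp\Big\{D-\theta t+\frac{1+v+t-x}{n}\Big\}G(v)\qquad(v,t\ge0).\tag{11}$$

Choose $K=K_n\to\infty$ so slowly that $K=o(n)$, $K=o(\ell)$ and $X_K\le y/2$. Write $B=B_K$. Taking $v=y$, and then $v+t=x$, in (11) gives, uniformly in $u$,
$$G(x-u)\le(1+o(1))e^{\theta u}G(x)\qquad(-2K\le u\le\ell),\tag{12}$$
$$G(y-u)\ge e^{-1/n}e^{\theta u}G(y)\qquad(-\ell\le u\le y).\tag{13}$$
By (8), it follows that
$$B(x)\ge(d-o(1))G(x),\qquad B(y)\le(d+o(1))G(y).\tag{14}$$
Since $B\ge0$ and $d\neq0$, we get $d>0$.

**(b) The inequalities are asymptotically equalities.** For $y-K\le z\le x$ define
$$A(z)=\int V_K(dw)\int_{(K,\,y-3K]}G(z-w-u)\,\mu(du).$$
In this integral $z-w-u\ge K$. So $A(z)$ is the part of $B(z)$ in which the first $\mu^K$-summand is at most $y-3K$. In particular $A(z)\le B(z)$.

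Splitting according to whether the second summand exceeds $\ell-K$, we get
$$B(x)-A(x)\le\int V_K(dw)\int_{(K,\,\ell-K]}G(x-w-u)\,\mu(du)+C\,G(\ell-K)G(y-3K).$$
By (12), the first term is at most $2\hat V(\theta)\widehat{\mu^K}(\theta)G(x)=o(G(x))$. By (T1), (T2), $K=o(\ell)$ and $G(y)\le e^{\theta\ell}G(x)$, the second is at most $e^{-(\alpha-\theta)\ell+o(\ell)}G(x)$. Hence
$$A(x)\ge(d-o(1))G(x).\tag{15}$$

In the integral defining $A$ we have $w+u\ge0$. So (11) gives
$$G(x-w-u)\le e^{1/n}e^{D-\theta(x-z)}G(z-w-u).\tag{16}$$
Take $z=y$ and recall that $e^{D-\theta\ell}=G(x)/G(y)$. Then (14)–(16) give $B(y)\sim dG(y)$. By (8),
$$\int\Big(\frac{G(y-u)}{G(y)}-e^{-1/n}e^{\theta u}\Big)\kappa_K(du)\to0 .$$
The integrand is non-negative by (13). Fix $L\ge1$ with $\kappa[1,L]>0$. There are then $b_n\in[1,L]$ with $G(y-b_n)\sim e^{\theta b_n}G(y)$.

From now on put
$$z=y-b_n,\qquad k=x-z,\qquad R=e^{D-\theta k}.$$
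Then $G(x)\sim RG(z)$. By (13), $G(z-u)\ge(1-o(1))e^{\theta u}G(z)$ for $|u|\le2K$. So (8) gives $B(z)\le(d+o(1))G(z)$. On the other hand, (16) gives $A(x)\le e^{1/n}RB(z)$. Together with (14) and (15), these bounds yield
$$B(z)\sim dG(z),\qquad A(x)\sim RB(z),\qquad B(y)\le(e^{-\theta}+o(1))B(z).\tag{17}$$

**(c) Both summands are nearly extremal.** Let $\Lambda=V_K\otimes\mu^K\otimes\mu^K$, a measure on $[-K,K]\times(K,\infty)^2$ with coordinates $(w,u_1,u_2)$. Let $P^*$ be its restriction to $\{w+u_1+u_2>z\}$, divided by $B(z)$. This is a probability measure. For $i=1,2$ set
$$r_i=\mathbf 1_{\{u_i\le y-3K\}}\frac{G(x-w-u_i)}{R\,G(z-w-u_i)}.$$
By (16), $r_i\le e^{1/n}$. Integrating out the other summand gives $E^*r_i=A(x)/(RB(z))\to1$. Hence $P^*(r_i\ge\frac12)\to1$. By (17), the set
$$\Gamma=\{z<w+u_1+u_2\le y,\ \ r_1\ge\tfrac12,\ \ r_2\ge\tfrac12\}$$
therefore satisfies, for large $n$,
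$$\Lambda(\Gamma)\ge c\,G(z)\ge c\,G(y).\tag{18}$$

**(d) The contradiction.** Take $(w,u_1,u_2)\in\Gamma$ and $t_i\in[u_i-1,u_i)$. The point $v=z-w-u_1$ lies within distance $L$ of $t_2$, and $r_1\ge\frac12$ says that $G(v+k)\ge\frac R2G(v)$. By (T2), and by symmetry between the two indices,
$$G(t_i)\le CR^{-1}G(t_i+k),\qquad i=1,2.$$

For large $n$ we have $0\le t_i\le z$ and $z-w-2\le t_1+t_2\le y-w$. Since $k=o(x)$, the larger of $t_1,t_2$, say $t_2$, is at least $k$. Apply (11) with $v=t_2-k$ and $t=2k$, noting that $t_2+k\le x$:
$$G(t_2+k)\le e^{1/n}e^{D-2\theta k}G(t_2-k)=e^{1/n}e^{-D}R^2G(t_2-k).$$
Therefore
$$G(t_1)G(t_2)\le Ce^{-D}G(t_1+k)G(t_2-k).\tag{19}$$

For any Borel set $S\subset\mathbb R^2$, Fubini's theorem gives
$$(\mu\otimes\mu)(S)=\iint(\mu\otimes\mu)\Big(S\cap\big((t_1,t_1+1]\times(t_2,t_2+1]\big)\Big)\,dt_1dt_2 .$$
The integrand is at most $G(t_1)G(t_2)$, and it vanishes unless the square meets $S$. Apply this to the sections of $\Gamma$ at fixed $w$, and use (19) and its mirror image. We obtain
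$$\Lambda(\Gamma)\le Ce^{-D}\int V_K(dw)\int_{z-w-2}^{y-w}dv\int_0^vG(t)G(v-t)\,dt .$$
By Fubini's theorem and (7),
$$\int_0^vG(t)G(v-t)\,dt\le\iint(u_1+u_2-v)^+\mu(du_1)\mu(du_2)=\int_v^\infty\overline{\mu*\mu}(t)\,dt\le C\int_v^\infty G(t)\,dt.$$
The interval of $v$ has length at most $L+2$. So (5) and (T2) give
$$\Lambda(\Gamma)\le Ce^{-D}\int_y^\infty V*G(t-L-2)\,dt\le Ce^{-D}\int_y^\infty G(t)\,dt.$$
Finally, monotonicity and (11) give $G(y+t)\le\min(1,e^{D+1-\theta t/2})\,G(y)$ for $t\ge0$ and $n\ge2/\theta$. Hence
$$\Lambda(\Gamma)\le C(1+D)e^{-D}G(y).$$
Since $D\to\infty$, this contradicts (18). This proves (9).

By (4) and (9), or by (4) and monotonicity if $\alpha=0$, every profile of $G$ satisfies
$$c_\varepsilon e^{-\alpha t-\varepsilon|t|}\le h(t)\le C_\varepsilon e^{-\alpha t+\varepsilon|t|}\qquad(t\in\mathbb R,\ \varepsilon>0).\tag{20}$$

### Step 3. An upper bound on $\hat\kappa(\alpha)$

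Let
$$a=\lim_{K\to\infty}\liminf_{x\to\infty}\frac{\kappa_K*G(x)}{G(x)}.$$
The limit in $K$ is increasing, and $0<a\le1$ by (5) and (8). We prove that $\hat\kappa(\alpha)\le a$.

Let $h$ be a profile along $(x_n)$. By the definition of $a$, we have $\kappa*h\ge ah$. Put $b=h-\kappa*h\ge0$. We first show that
$$\kappa*b\ge ab.\tag{21}$$

Fix $a'\in(0,a)$, and choose $J$ such that $\kappa_J*G(x)\ge a'G(x)$ for large $x$. For large $K$ we then have $\kappa_J*\overline{\mu^K}\ge a'\overline{\mu^K}$ on $[K+2J,\infty)$. Elsewhere, $a'\overline{\mu^K}\le G(K)$. Convolving with $V_K*\mu^K$ gives
$$a'B_K(x)\le\kappa_J*B_K(x)+G(K)\,V*G(x-K-2J).$$
Put $x=x_n+t$, divide by $G(x_n)$, and let first $n\to\infty$ and then $K\to\infty$. By (8), the first two terms yield $a'b(t)$ and $\kappa_J*b(t)$. As $n\to\infty$, the last term tends to
$$G(K)\,V*h(t-K-2J)\le V*\mu^K*h(t-2J).$$
This tends to $0$ as $K\to\infty$, because $V*\mu*h\le h<\infty$. Thus $a'b\le\kappa_J*b\le\kappa*b$, and (21) follows.

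Now choose $x_n\to\infty$ with $\kappa_n*G(x_n)\le(a+1/n)G(x_n)$, and let $h$ be a profile along a subsequence. The function
$$f=\kappa*h-ah=(1-a)h-b$$
is non-negative, and $f(0)=0$. By (21),
$$\kappa*f=(1-a)(h-b)-\kappa*b\le f.$$
So $\kappa^{*j}*f(0)=0$ for all $j\ge0$, and induction gives $\kappa^{*j}*h(0)=a^j$. By (20) and the triangle inequality,
$$a^j\ge c_\varepsilon\Big(\int e^{\alpha u-\varepsilon|u|}\kappa(du)\Big)^j .$$
Take $j$-th roots, let $j\to\infty$, and then let $\varepsilon\to0$. This gives $\hat\kappa(\alpha)\le a\le1$. In particular, $\hat\mu(\alpha)$ and $\hat\nu(\alpha)$ are finite.

### Step 4. A lower bound on $\hat\kappa(\alpha)$

Fix a large $K$. Put $S=\widehat{\mu^K}(\alpha)\in(0,\infty)$ and $\sigma=\kappa_K*\mu^K+V_K*\mu^K*\mu^K$. By (8),
$$(1-\delta_K)\overline{\mu^K}\le\bar\sigma\quad\text{on }[X_K,\infty).\tag{22}$$

By (T1), $\widehat{\mu^K}(\alpha+\varepsilon)=\infty$ for every $\varepsilon>0$. By continuity in $N$, we can choose $N=N(\varepsilon)$ such that
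$$f_\varepsilon(x)=\exp\{\alpha x+\varepsilon\min(x^+,N)\}$$
satisfies $\int f_\varepsilon\,d\mu^K=2S$. We have $f_\varepsilon(x+y)\le f_\varepsilon(x)f_\varepsilon(y)$.

The function $\varphi(x)=f_\varepsilon(x)-e^{\alpha x}$ is continuous and non-decreasing, and vanishes for $x\le0$. Integrating (22) against $d\varphi$ gives
$$(1-\delta_K)S\le\mu(\mathbb R)\varphi(X_K)+\int\varphi\,d\sigma,$$
and submultiplicativity gives
$$\int\varphi\,d\sigma\le2S\!\int\! f_\varepsilon\,d\kappa_K+4S^2\!\int\! f_\varepsilon\,dV_K-S\hat\kappa_K(\alpha)-S^2\hat V_K(\alpha).$$
Let $\varepsilon\to0$ and divide by $S$:
$$1-\delta_K\le\hat\kappa_K(\alpha)+3\hat V(\alpha)\,\widehat{\mu^K}(\alpha).$$
Letting $K\to\infty$ gives $\hat\kappa(\alpha)\ge1$.

### Step 5. Conclusion

We now have $a=\hat\kappa(\alpha)=1$, so every profile satisfies $\kappa*h=h$. By Deny's theorem and (20), $h(t)=e^{-\alpha t}$. Hence $G\in\mathcal L_\alpha$.

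By (8) and $a=1$, we have $\lim_K\limsup_xB_K(x)/G(x)=0$. Fix $w$ with $V[-w,w]>0$. For $K\ge w$,
$$V[-w,w]\,\overline{\mu^K*\mu^K}(x)\le B_K(x-w).$$
Hence $\lim_K\limsup_x\overline{\mu^K*\mu^K}(x)/G(x)=0$. For $x>2K$,
$$\overline{\mu*\mu}(x)=2\int_{(-\infty,K]}G(x-u)\,\mu(du)+\overline{\mu^K*\mu^K}(x).$$
It follows that $\overline{\mu*\mu}\sim2\hat\mu(\alpha)G$. The same argument applies to $\nu$, since $\overline{\nu^K*\nu^K}\le C\,\overline{\mu^K*\mu^K}$. This proves Theorem 3.1. ∎

**Proof of Corollary D.** We have
$$\bar F(x)\bar F(t)\le\overline{F*F}(x+t)\le C\bar F(x+t).$$
So $\bar F$ is tame by Lemma 2.1, and its exponent is $\gamma$ by (T1). Apply Theorem 3.1 with $\mu=\nu=F$ and with $V$ the point mass $1/c$ at $0$. ∎

## 4. Preparations on exponential functionals

We return to the notation of Section 1. Let $\mu$ be the law of $\log I$, and put
$$G=\bar\mu,\qquad m(x)=\mathbb P(M>x),\qquad U(dx)=\int_0^\infty\mathbb P(\xi_t\in dx)\,dt .$$
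Call $\xi$ *exceptional* if it is a possibly killed compound Poisson process with strictly negative drift. We use the following known facts.

**(K1)** [AR, §1.1]. Let $\phi_\pm$ be the Laplace exponents, and $U_\pm$ the potential measures, of the ascending and descending ladder height processes. With a suitable normalisation, $U$ is the convolution of $U_+$ with the reflection of $U_-$. Moreover $\phi_+(0)>0$, and $M$ has law $\phi_+(0)U_+$.

**(K2)** [AR, Theorems 2.4 and 2.5], building on work of Pardo, Patie and Savov. There are positive variables $I_-$ and $R_+$, with $M,I_-,R_+$ independent, such that $I\overset d=e^MI_-/R_+$. The variable $I_-$ is the exponential functional of the negative of a subordinator, so it has all positive moments. Also
$$\phi_+(0)\,\mathbb ER_+^{-s-1}=\mathbb Ee^{sM}\,\mathbb ER_+^{-s}\qquad(s\ge0).$$

**(K3)** [AR, §§2.1–2.2]. The variable $I$ has a density, and $\mathbb EI^s<\infty$ for $-1<s\le0$. For $s>0$, $\mathbb EI^s<\infty$ if and only if $\psi(s)<0$, and then $-\psi(s)\mathbb EI^s=s\,\mathbb EI^{s-1}$. This moment criterion also holds for non-increasing processes.

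**(K4)** [PS, Theorems 2.3 and 2.4]. If $\xi$ is not exceptional, then $\mathbb EI^{-1/2+ib}=O(|b|^{-N})$ as $|b|\to\infty$, for every $N$.

Let $\zeta$ be the law of $Z=\log(I_-/R_+)$, so that $G=\zeta*m$.

**Lemma 4.1.** *The functions $m$ and $G$ are $\alpha$-tame, and $G\asymp m$. Moreover $\hat\zeta(s)<\infty$ for $-1<s<\alpha+1$.*

*Proof.* The strong Markov property at first passage above $x$ gives $m(x+t)\ge m(x)m(t)$ for $x,t\ge0$. Also $m>0$. By Lemma 2.1, $m$ is $\alpha'$-tame for some $\alpha'$.

By (K2) with $s=0$, $\mathbb ER_+^{-s}$ is finite for $s\in[0,1]$. If it is finite at some $s\in[0,\alpha')$, then by (K2) it is finite at $s+1$. Hence $\hat\zeta$ is finite on $[0,\alpha'+1)$. It is finite on $(-1,0)$ by (K3).

Now (5) gives $G\asymp m$. So $\mathbb EI^s$ is finite for $0<s<\alpha'$ and infinite for $s>\alpha'$. By (K3), $\alpha'=\alpha$. ∎

**Lemma 4.2.** *The law $\zeta$ has no atoms. If $\xi$ is not exceptional, then $\zeta$ has a smooth density $j$, and for every $n\ge0$,*
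$$|j^{(n)}(u)|\le C_n\min\big(e^{u/2},e^{-(\alpha+1/2)u}\big).\tag{23}$$

*Proof.* By (K1) and (K2),
$$\hat\zeta(s)=\mathbb E[I^s]\,\phi_+(-s)/\phi_+(0)\qquad(-1<\operatorname{Re}s\le0).$$

If $\xi$ is exceptional, its ascending ladder height process is a killed compound Poisson process, so $\phi_+$ is bounded. By the Riemann–Lebesgue lemma, $\hat\zeta(ib)\to0$. Hence $\zeta$ has no atoms.

Otherwise, (K4) and the bound $|\phi_+(-s)|\le C(1+|s|)$ show that $\hat\zeta$ decays faster than every power on the line $\operatorname{Re}s=-\frac12$. It is bounded and analytic on the strip $-\frac12\le\operatorname{Re}s\le\alpha+\frac34$.

Apply the three-lines theorem to $s\mapsto\hat\zeta(s)e^{(s-ib)^2}$. Its supremum is $O(|b|^{-N})$ on the left edge, for every $N$, and $O(1)$ on the right edge. So $\hat\zeta(\alpha+\frac12+ib)$ also decays faster than every power. Fourier inversion on the lines $\operatorname{Re}s=-\frac12$ and $\operatorname{Re}s=\alpha+\frac12$ gives (23). ∎

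For the rest of this section assume that $\nu=\Pi|_{(1,\infty)}$ has mass $\lambda>0$. Let $\eta$ be the unkilled version of $\xi$ with its jumps larger than $1$ removed. Put
$$V(dx)=\int_0^\infty e^{-(\lambda+q)t}\,\mathbb P(\eta_t\in dx)\,dt,\qquad \chi(s)=\lambda+q-\log\mathbb Ee^{s\eta_1}.$$
The function $\chi$ is finite and continuous on $[0,\infty)$. For $s\ge0$,
$$\psi(s)=\hat\nu(s)-\chi(s),\qquad \hat V(s)=\begin{cases}1/\chi(s),&\chi(s)>0,\\ \infty,&\chi(s)\le0.\end{cases}\tag{24}$$

**Lemma 4.3.** *The measure $V$ is light. Moreover $\overline{V*\nu*\mu}\le G$ and $\overline{V*\nu*\mu}\sim G$.*

*Proof.* We have $\psi(\alpha)\le0$, by Fatou's lemma if $\alpha>0$. So $\chi(\alpha)\ge\hat\nu(\alpha)>0$, and $\chi(s)>0$ for some $s>\alpha$. Hence $V$ is light.

Let $T$ be the first time at which $\xi$ is killed or makes a jump larger than $1$. Write $I=Q+Y$, where $Q=\int_0^Te^{\eta_t}dt$. By the strong Markov property,
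$$\mathbb P(Y>e^x)=\overline{V*\nu*\mu}(x).$$
The variable $Q$ is the exponential functional of $\eta$ killed at rate $\lambda+q$. So $\mathbb EQ^s<\infty$ by (K3). For $\delta\in(0,1)$, (T1) and Markov's inequality now give
$$G(x)\ge\mathbb P(Y>e^x)\ge G(x+\delta)-\mathbb P\big(Q>(e^\delta-1)e^x\big)=G(x+\delta)-o(G(x)).$$

It remains to compare $G(x+\delta)$ with $G(x)$. Splitting the event $\{x<M+Z\le x+\delta\}$ according to whether $Z\le K$ gives
$$G(x)-G(x+\delta)\le m(x-K)\sup_v\zeta(v,v+\delta]+\int_{(K,\infty)}m(x-u)\,\zeta(du).$$
Divide by $G(x)$, and let first $\delta\to0$ and then $K\to\infty$. By (T2) and Lemmas 4.1 and 4.2, the right side tends to $0$ uniformly in $x$. ∎

## 5. Proofs of Theorems A, B and C

### Proof of Theorem B

**The equivalence.** Suppose $G\sim cm$. By (5), every profile $h$ of $m$ satisfies $\zeta*h=ch$. The law $\zeta$ has no atoms, so Deny's theorem applies to $\zeta/c$. Lemma 2.2 then gives $m\in\mathcal L_\alpha$. Hence $G\in\mathcal L_\alpha$, which means that $\mathbb P(I>t)$ is regularly varying with index $-\alpha$.

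Conversely, suppose $\mathbb P(I>t)$ is regularly varying. Its index is $-\alpha$ by (T1), and $m\in\mathcal L_\alpha$ by [AR, Theorem 2.7]. By (5),
$$G\sim\hat\zeta(\alpha)\,m.\tag{25}$$
This is (2), with $c=1$ if $\alpha=0$. In assertions 1–3 we may therefore use $m\in\mathcal L_\alpha$ and (25).

**Assertion 1.** By (K1),
$$\bar U(x)=\frac1{\phi_+(0)}\int m(x+v)\,U_-(dv).$$
If $\alpha>0$, Potter's bound gives $m(x+v)\le Ce^{-\alpha v/2}m(x)$ for $x,v\ge0$. If $q>0$, then $U_-$ is finite. In either case dominated convergence gives $\bar U\sim m/(\phi_+(0)\phi_-(\alpha))$. So $G\sim C_\xi\bar U$, with
$$C_\xi=\hat\zeta(\alpha)\phi_+(0)\phi_-(\alpha).$$

If $\alpha=0$, this constant is $1/U(\mathbb R)=q$. For $0<s<\alpha$ we have
$$-\frac1{\psi(s)}=\hat U(s)=\frac{\mathbb Ee^{sM}}{\phi_+(0)\phi_-(s)}.$$
Hence, by (K2) and (K3),
$$\hat\zeta(s)\phi_+(0)\phi_-(s)=-\psi(s)\,\mathbb EI^s=s\,\mathbb EI^{s-1}.$$
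Letting $s\uparrow\alpha$ proves (3).

**Assertions 2 and 3 for non-exceptional $\xi$.** By (23), (T2), dominated convergence and integration by parts,
$$\frac{G^{(n)}(x)}{m(x)}=\int j^{(n)}(u)\frac{m(x-u)}{m(x)}\,du\longrightarrow\int j^{(n)}(u)e^{\alpha u}du=(-\alpha)^n\hat\zeta(\alpha).$$
So $G^{(n)}/G\to(-\alpha)^n$. With $x=\log t$ we have $\mathbb P(I>t)=G(x)$ and
$$t^{n+1}\partial_t^{n+1}=\partial_x(\partial_x-1)\cdots(\partial_x-n).$$
Both assertions follow.

**Assertion 2 for exceptional $\xi$.** Let the drift be $-b<0$, and let $T$ be the time of the first jump or killing. Put $\beta=(\Pi(\mathbb R)+q)/b$. Then
$$I-1/b=e^{-bT}(Y-1/b).$$
Here $Y$ is independent of $T$. It equals $0$ on killing, and otherwise it is the exponential of the jump times an independent copy of $I$.

For $\tau>0$ put $F(\tau)=\mathbb P(I-1/b>\tau)$ and $H(\tau)=\mathbb P(Y-1/b>\tau)$. The function $H$ is continuous and non-increasing. Integrating over $T$ gives
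$$F(\tau)=\beta\tau^\beta\int_\tau^\infty v^{-\beta-1}H(v)\,dv .$$
The function $F$ is regularly varying with index $-\alpha$. The monotone density theorem [BGT, §1.7] therefore gives $\beta H\sim(\alpha+\beta)F$. Differentiating the last display,
$$\tau\,p(\tau+1/b)=\beta H(\tau)-\beta F(\tau)=(\alpha+o(1))F(\tau).$$

**The counterexample.** Fix $\alpha>0$. Let $\xi$ be the sum of a standard Brownian motion, a drift $-bt$, and an independent compound Poisson process with Lévy density
$$x^{-2}e^{-\alpha x}(2+\cos x),\qquad x>1.$$
Take $b$ so large that $\psi(\alpha)<0$. Then $\xi$ drifts to $-\infty$, and its critical exponent is the given $\alpha$. Suppose that (2) holds. By (3), $\bar U\in\mathcal L_\alpha$.

For $0<\operatorname{Re}s<\alpha$ we have $\int_{\mathbb R}e^{sx}\bar U(x)\,dx=-1/(s\psi(s))$. The function $\psi$ is continuous up to the line $\operatorname{Re}s=\alpha$, and $\operatorname{Re}\psi(\alpha+i)\le\psi(\alpha)<0$. Differentiating gives, for $s=\alpha-\varepsilon$ and for $s=\alpha-\varepsilon+i$, as $\varepsilon\downarrow0$,
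$$W(s):=\int_0^\infty xe^{sx}\bar U(x)\,dx=\frac{\psi'(s)}{s\psi(s)^2}+O(1).$$
Also
$$\psi'(\alpha-\varepsilon+i\omega)=\int_1^\infty x^{-1}e^{-\varepsilon x+i\omega x}(2+\cos x)\,dx+O(1).$$
This is asymptotic to $2\log(1/\varepsilon)$ for $\omega=0$, and to $\frac12\log(1/\varepsilon)$ for $\omega=1$. So $W(\alpha-\varepsilon)\to\infty$, and $|W(\alpha-\varepsilon+i)|/W(\alpha-\varepsilon)$ has a positive limit.

On the other hand, put $f_\varepsilon(x)=x^+e^{(\alpha-\varepsilon)x}\bar U(x)$. Since $\bar U\in\mathcal L_\alpha$, we have $f_0(x+\pi)/f_0(x)\to1$. Together with $W(\alpha-\varepsilon)\to\infty$, this gives
$$2|W(\alpha-\varepsilon+i)|\le\int_{\mathbb R}|f_\varepsilon(x+\pi)-f_\varepsilon(x)|\,dx=o\big(W(\alpha-\varepsilon)\big).$$
This is a contradiction, so (2) fails. ∎

### Proof of Theorem C

Put $\rho=V*\nu$. By (24), for $s\ge0$,
$$\hat\rho(s)<1\iff\psi(s)<0,\qquad \hat\rho(s)=1\iff\psi(s)=0 .$$
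Since $\psi=\infty$ on $(\gamma,\infty)$, we have $\alpha\le\gamma$. By strict convexity, the zeros of $\psi$ in $[0,\infty)$ lie in $\{0,\alpha\}$.

Let $N=\overline{\nu*\mu}$. By Lemma 4.3 and (6), $N\le CG$. Let $h$ be a profile of $G$ along $(x_n)$. Passing to a subsequence, we may assume that $N(x_n+t)/G(x_n)\to f(t)$ for every $t$. Lemma 4.3 and dominated convergence give $h=V*f$.

Write $N=\nu_K*G+T_K$, where
$$T_K(x)=\int\bar\nu\big(\max(x-u,K)\big)\,\mu(du).$$
Then
$$b(t):=f(t)-\nu*h(t)=\lim_K\lim_n\frac{T_K(x_n+t)}{G(x_n)}\ge0 .$$
In particular $\nu*h<\infty$.

Fix $t\ge0$. Since $\bar\nu\in\mathcal L_\gamma$, separating the cases $x-u\ge K$ and $x-u<K$ gives
$$|T_K(x+t)-e^{-\gamma t}T_K(x)|\le\varepsilon_KT_K(x)+\bar\nu(K)G(x-K),$$
where $\varepsilon_K\to0$. Put $x=x_n+r$, divide by $G(x_n)$, and let first $n\to\infty$ and then $K\to\infty$. The last term disappears, because
$$\bar\nu(K)h(r-K)\le\nu^K*h(r)\to0.$$
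Hence $b(r+t)=e^{-\gamma t}b(r)$ for all $r\in\mathbb R$. So there is a constant $b_0\ge0$ with
$$h(t)=\rho*h(t)+b_0e^{-\gamma t}.$$

Iterating,
$$h(t)=\rho^{*n}*h(t)+b_0e^{-\gamma t}\sum_{k<n}\hat\rho(\gamma)^k .$$
If $b_0>0$, this forces $\hat\rho(\gamma)<1$, and so $\gamma=\alpha$. The functions $\rho^{*n}*h$ decrease to a non-increasing function $h_\infty\ge0$, and $\rho*h_\infty=h_\infty$ by dominated convergence. Thus, in all cases,
$$h(t)=h_\infty(t)+b_1e^{-\alpha t}\qquad\text{with }b_1\ge0 .$$

Suppose $\gamma>0$. Then $\nu$ is not concentrated on a translate of a lattice, so $\rho$ is non-arithmetic. By Deny's theorem and (4), $h$ is a convex combination of $1$ and $e^{-\alpha t}$. Lemma 2.2 gives $G\in\mathcal L_\alpha$.

Suppose $\gamma=0$, so that $\alpha=0$. By Deny's theorem, $h$ is a non-negative combination of exponentials, on $\mathbb R$ or on some $d\mathbb Z$. By (4) it is constant there, and monotonicity gives $h\equiv1$. Hence $G\in\mathcal L_0$. ∎

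### Proof of Theorem A

**Necessity.** Suppose $G/\bar\nu\to c<\infty$. Lemma 4.3 and (6) give $\bar\nu\le CG$, so $c>0$.

Apply Theorem 3.1 to the three measures $\mu$, $c\nu$ and $V/c$. The tail hypotheses hold by Lemmas 4.1 and 4.3. The measure $\kappa=V*(\mu/c+\nu)$ is non-arithmetic, because $\mu$ has a density.

We obtain $\nu\in\mathcal S_\alpha$ and $\hat\kappa(\alpha)=1$. By (24), the latter identity reads
$$\frac{\mathbb EI^\alpha}{c}+\hat\nu(\alpha)=\hat\nu(\alpha)-\psi(\alpha).$$
Hence $\psi(\alpha)<0$ and $c=\mathbb EI^\alpha/(-\psi(\alpha))$.

**Sufficiency.** For $\alpha>0$ this is Rivero's theorem, in the form given in [AR, Theorem 2.9(iii)].

For $\alpha=0$ the conditions say that $q>0$ and that $\nu$ is subexponential. Then $\rho=V*\nu$ has mass $\lambda/(\lambda+q)<1$, and $\bar\rho\sim\bar\nu/(\lambda+q)$. Decomposing at the jumps larger than $1$ gives $U=V*\sum_{n\ge0}\rho^{*n}$. The standard theorem on geometric sums of subexponential laws [FKZ, Chapter 3] says that the tail of $\sum_n\rho^{*n}$ is asymptotic to $\bar\rho/(1-\rho(\mathbb R))^2$. Hence $\bar U\sim\bar\nu/q^2$. Theorem C and (3) now give $G\sim\bar\nu/q$, which is (1). ∎

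## 6. An example beyond convolution equivalence

Let $\alpha>0$, and suppose that for large $x$
$$\bar\Pi(x)=\exp\big\{-\alpha x-\sqrt x\,\big(2+\sin(\pi\log_2x)\big)\big\}.$$
Then $\bar\Pi\in\mathcal L_\alpha$ and $\hat\nu(\alpha)<\infty$. Choose the drift so that $\psi(\alpha)<0$.

Cramér's condition fails. Along $x=2^{2n-1/2}$ we have $\bar\Pi(x)^2/\bar\Pi(2x)\to\infty$, so $\Pi\notin\mathcal S_\alpha$. By Theorem A, formula (1) is false for this process, with any finite constant. By Theorem C, the tail of $I$ is nevertheless regularly varying, and (2), (3) and $p(t)\sim\alpha\,\mathbb P(I>t)/t$ all hold.
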